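\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate,hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{hypothesis}[theorem]{Hypothesis}
\theoremstyle{definition}
\newtheorem{question}[theorem]{Question}

\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Rep}{Rep}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Spec}{Spec}
\newcommand{\PP}{\mathbb P}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\DD}{\mathbb D}
\newcommand{\bR}{\mathbf R}
\newcommand{\bD}{\mathbf D}
\newcommand{\Rel}{\mathrm{Rel}}
\newcommand{\Fer}{R_{\mathrm{Fer}}}
\newcommand{\Vect}{\mathrm{Vec}}
\newcommand{\mc}{\mathcal}
\newcommand{\mf}{\mathfrak}

\begin{document}

\title[Quantum collineation groups]{Finite quantum collineation groups\\ and their actions on regular algebras}
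\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We classify, up to scalars, the semisimple Hopf algebras that act inner faithfully on an Artin-Schelter regular algebra of global dimension three. They are Hopf subalgebras of Drinfeld twists of finite groups of automorphisms of $\PP^2$ or $\PP^1\times\PP^1$, with exceptions only for the Zhang twists of a single Sklyanin algebra. That algebra admits an action of a Hopf algebra of dimension $324$ which does not preserve its elliptic curve. In arbitrary dimension, we determine the semisimple Hopf actions on skew polynomial rings at roots of unity, and we prove an analogue of Jordan's theorem for all noetherian PI regular algebras.
\end{abstract}

\maketitle
\tableofcontents
\setcounter{section}{-1}

\section{Introduction}

The base field $k$ is algebraically closed, and it has characteristic zero except where noted. Three classical results describe finite linear groups: Klein's list in two variables, Blichfeldt's list in three variables \cite{Bl}, and Jordan's theorem in any number of variables. Chan, Kirkman, Walton and Zhang \cite{CKWZ} obtained a quantum form of the first. In it, a finite dimensional Hopf algebra acts on an Artin-Schelter (AS) regular algebra of global dimension two. They asked for the corresponding classification in dimension three \cite[Question 8.1]{CKWZ}. We answer this question, up to scalars, for semisimple Hopf algebras. We also prove a quantum form of Jordan's theorem.

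\begin{hypothesis}\label{hyp}
\begin{enumerate}[(1)]
\item $H$ is a semisimple Hopf algebra.
\item $R$ is a noetherian AS regular algebra generated by $U=R_1$.
\item $H$ acts inner faithfully on $R$ and preserves the grading.
\end{enumerate}
\end{hypothesis}

No condition is placed on the homological determinant. The grouplike elements of $H$ that act on $U$ by scalars form a central cyclic group $C_m$. We write $PH$ for the quotient of $H$ by $kC_m$; it plays the role of the image of a linear group in $PGL(U)$.

An algebra $R$ of dimension three is either quadratic or cubic, and we put $\PP=\PP^2$ or $\PP=\PP^1\times\PP^1$ accordingly. If the homological determinant is trivial, then $m$ divides $3$ or $4$, respectively. The point scheme $E$ of $R$ is either $\PP$ or an anticanonical curve in $\PP$, and in the second case $R$ determines a class $\tau\in\Pic^0(E)$ [Section~\ref{ssec:ATV}]. Fix a primitive ninth root of unity $\zeta$, and put
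$$\Fer=k\langle x_0,x_1,x_2\rangle/(x_a^2+\zeta x_{a+1}x_{a+2}+\zeta^{-1}x_{a+2}x_{a+1}\mid a\in\ZZ/3).$$
This is a Sklyanin algebra whose point scheme is the Fermat cubic.

\begin{theorem}[Sections \ref{sec:first} and \ref{sec:second}]\label{thm:main}
Assume Hypothesis \ref{hyp}, with $R$ of global dimension three. Then one of the following holds.
\begin{enumerate}[(a)]
\item $PH\cong kG$ for a finite subgroup $G$ of $\Aut(\PP)$.
\item $PH$ is a Hopf subalgebra of a Drinfeld twist $(kG)^J$, for a finite subgroup $G$ of $\Aut(\PP)$.
\item $R$ is a Zhang twist of $\Fer$, the dimension of $PH$ is $18$, $54$ or $108$, and there is an exact sequence $k\to kC_3\to PH\to k\Sigma\to k$ with $\Sigma\le S_3\times S_3$.
\end{enumerate}
The possibilities for a given $R$ are restricted as in Table 1.
\end{theorem}

\begin{center}
\begin{tabular}{|l|l|l|}
\hline
Regular algebra $R$ & Type of $PH$ & Result\\
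\hline\hline
$E=\PP$, or $\tau$ of infinite order & (a) & \ref{pro:generic}\\
\hline
$\tau$ of finite order, and &&\\
\quad $E$ a triangle or a quadrilateral & (b) & \ref{pro:toric}\\
\quad $R$ cubic, $E$ irreducible & (a) & \ref{pro:cubic}\\
\quad $R$ quadratic, $E$ smooth & (a) or (c) & \ref{pro:smooth}\\
\quad any other $E$ & (b) & \ref{pro:degen}\\
\hline
\end{tabular}

\smallskip
Table 1: The cases of Theorem \ref{thm:main}; type (b) includes type (a)
\end{center}
\smallskip

The exceptional case does occur, and it is not a twist of a classical action.

\begin{proposition}[Section \ref{sec:exc}]\label{pro:exc}
A semisimple Hopf algebra $H$ of dimension $324$, with $\dim PH=108$, acts inner faithfully on $\Fer$ with trivial homological determinant. It does not preserve the ideal of the elliptic curve. No other quadratic regular algebra of dimension three generated by the $H$-module $U$ is an $H$-module algebra.
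\end{proposition}

Case (b) comes from a result that holds in every dimension. For a finite group $G\le GL(V)$ and a twist $J$ of $kG$, every Hopf subalgebra of $(kG)^J$ acts on the twisted polynomial ring $\mathrm{Sym}(V)_J$. This ring is regular; see Zhang's argument in \cite[Section 5]{CE}. Skew polynomial rings whose parameters are roots of unity are of this form. We show that such rings have no other semisimple symmetries.

\begin{theorem}[Theorem \ref{thm:twist}]\label{thm:B}
Assume Hypothesis \ref{hyp}, where $R$ is the twist of a polynomial ring by a Drinfeld twist of a finite linear group. Then $R\cong \mathrm{Sym}(V)_J$ for a finite group $G\le GL(V)$ and a twist $J$ of $kG$, in such a way that $H$ is a Hopf subalgebra of $(kG)^J$.
\end{theorem}

For general PI algebras we have the following analogue of Jordan's theorem. Its constants do not depend on the PI degree.

\begin{theorem}[Section \ref{sec:Jordan}]\label{thm:C}
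For each $d$ there is an integer $j=j(d)$ with the following property. Assume Hypothesis \ref{hyp}, with $R$ a PI algebra of global dimension $d$, and put $n=\dim U$.
\begin{enumerate}[(a)]
\item $\Rep H$ is Morita equivalent to a pointed fusion category $\Vect_\Gamma^\omega$, where $\Gamma$ has a normal abelian subgroup of index at most $j$ that is generated by $d$ elements.
\item Every simple $H$-module has dimension at most $j\,n^{j^2}(n!)^d$.
\end{enumerate}
\end{theorem}

Earlier work beyond dimension two gives conditions that force $H$ to be a group algebra, or treats special classes of actions. Etingof and Walton showed that $H$ is a group algebra when $R$ is commutative \cite{EW1}. They reached the same conclusion for skew polynomial rings and Sklyanin algebras under a coprimality condition on the parameters \cite{EW2}, using the reduction modulo $p$ of \cite{CEW}. Our Proposition \ref{pro:generic} follows their method. Group coactions were studied in \cite{CKZ,BR1,BR2}, quantum subgroups of $SU_{-1}(3)$ in \cite{BY}, and actions on central division algebras in \cite{CE,E}.

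Our proofs start from the action on a division algebra of fractions. Galois descent attaches to it a finite group $\Gamma$ and a subgroup $T$, which measures the failure of $PH$ to be a group algebra. For most curves $E$ we show that $T$ is cyclic. Then $\Gamma$ acts on a cyclic covering of the quiver of $R$, where it can be computed.

Section \ref{sec:back} collects background material, and Section \ref{sec:div} constructs $\Gamma$, $T$ and the covering quiver. Theorem \ref{thm:B} is proved in Section \ref{sec:twist}, and Theorem \ref{thm:main} in Sections \ref{sec:first} and \ref{sec:second}. The exceptional action is built in Section \ref{sec:exc}, and Theorem \ref{thm:C} is proved in Section \ref{sec:Jordan}. The non-semisimple case is not treated here; it is among the questions of Section \ref{sec:Q}.

\section{Background material}\label{sec:back}

In Sections \ref{sec:back} and \ref{sec:div} the field $k$ may have positive characteristic, provided that $H$ is also cosemisimple. In all cases $S^2=\mathrm{id}$ \cite{EG1}.

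\subsection{Hopf actions}
We write $K=H^\circ$ for the dual Hopf algebra and $\rho$ for its coaction on an $H$-module. A module is \emph{inner faithful} if no nonzero Hopf ideal annihilates it. Equivalently, every simple $H$-module occurs in one of its tensor powers. An action on a noetherian domain extends to the division algebra of fractions \cite[Theorem 2.2]{SVO}. If $J$ is a Drinfeld twist of $H$ and $A$ is an $H$-module algebra, then $H^J$ acts on the twisted algebra $A_J$. The algebras $A$ and $A_J$ have the same stable ideals, and products of stable ideals are the same in both.

A module or bimodule over $H$-module algebras is \emph{equivariant} if it is an $H$-module and its structure maps are $H$-linear.

\begin{lemma}\label{lem:basic}
\begin{enumerate}[(a)]
\item The radical of an $H$-module algebra $A$ that is finite dimensional over a field of central invariants is $H$-stable.
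\item A surjection of equivariant bimodules that splits as a map of bimodules has an equivariant splitting.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) In characteristic zero this is due to Linchenko \cite{Li}. In general, factor out the largest stable nilpotent ideal. Then $A\#H$ is $K$-semiprime, so $(A\#H)\#K$ is semiprime by \cite[Theorem 0.5]{SVO}. The latter is a matrix algebra over $A$.

(b) Replace a splitting $f$ by $x\mapsto\sum h_1f(S(h_2)x)$, where $h$ is the integral with $\epsilon(h)=1$. This map is right linear by the antipode axiom. It is left linear because $S^2=\mathrm{id}$ and $h$ is cocommutative.
\end{proof}

\subsection{Scalars}
Let $U$ be a finite dimensional inner faithful $H$-module, and let $m$ be the greatest common divisor of those $r$ with $(U^{\otimes r})^H\ne0$. Then $\Rep H$ is graded by $\ZZ/m$, with $U$ in degree one. This grading corresponds to the group of scalars in $H$, and $\Rep PH$ is the part of degree zero. The algebra $K=\bigoplus K_r$ is strongly $\ZZ/m$-graded, with $K_0=(PH)^\circ$. If $N$ is a large multiple of $m$, then $U^{\otimes N}$ contains every simple $PH$-module, so $PH$ is the image of $H$ in $\End(U^{\otimes N})$.

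The \emph{$\ZZ$-algebra} $\bR$ of a graded algebra $R$ has components $R_{s,r}=R_{s-r}$ and products $R_{t,s}\times R_{s,r}\to R_{t,r}$. We call $R_{r+1,r}$ the copy of $U$ at \emph{level} $r$. Graded algebras are \emph{Zhang twists} of each other if their $\ZZ$-algebras are isomorphic.

\begin{lemma}\label{lem:lift}
Suppose that $PH=kG$ and $\theta\in G$. There are elements $h_{s,r}\in H$, with $h_{0,0}$ lifting $\theta$, such that $h_{t,r}$ acts as $h_{t,s}\otimes h_{s,r}$ on $V\otimes V'$ whenever $V$ and $V'$ have degrees $t-s$ and $s-r$. In particular, $G$ embeds in the group of automorphisms of $\bR$ modulo scalars at each level.
\end{lemma}

\begin{proof}
As $K_0$ is commutative, each $K_r\otimes_{K_0}\theta$ is a line. Choose a basis $b_r$ of it for every $r\in\ZZ$, and define $h_{s,r}\in K_{s-r}^*$ by $ab_r=h_{s,r}(a)b_s$. The last statement holds because $kG$ acts faithfully on $U^{\otimes N}$.
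\end{proof}

\subsection{Regular algebras of dimension three}\label{ssec:ATV}
We recall facts from \cite{ATV1,ATV2}. A regular algebra $R$ of dimension three is a noetherian domain. Either $\dim U=3$ and $\ell=3$ (the quadratic case), or $\dim U=2$ and $\ell=4$ (the cubic case). The relations form a subspace $\Rel\subset U^{\otimes(\ell-1)}$ of dimension $\dim U$, and $(\Rel\otimes U)\cap(U\otimes\Rel)$ is a line $kw$. The tensor $w$ is \emph{nondegenerate}: contraction with nonzero vectors in two adjacent positions never gives zero. Conversely, an algebra with such a presentation is regular. The homological determinant of an action is trivial exactly when $w$ is invariant; see \cite{Cr}.

The point scheme $E\subseteq\PP$ is the locus where the matrix obtained by contracting $w$ in its first $\ell-2$ levels is singular. It has an automorphism $\sigma$ and line bundles $L_r=(\sigma^r)^*L_0$, and the sections of $L_r$ are the copy of $U$ at level $r$. If $E\neq\PP$, then $E$ is an anticanonical curve, and there is a normal element $g\in R_\ell$ such that $R/gR$ is the twisted homogeneous coordinate ring of $E$. In this case the class
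$$\tau=L_{r+\ell-2}\otimes L_r^{-1}$$
lies in $\Pic^0(E)$ and does not depend on $r$. The curve $E$ and the bundles $L_r$ determine $\bR$. Any $E$ and $L_0,\dots,L_{\ell-2}$ in a dense open set of such data define a $\ZZ$-algebra with the same properties \cite{BP,VdB}.

Let $D$ be the degree zero part of the graded ring of fractions of $R$. If $E=\PP$, then $D=k(\PP)$. If $\tau$ has finite order $e$, then $D$ has degree $e$ over its center \cite[Theorem 7.3]{ATV2}, which is a finitely generated field. In characteristic zero, $1<e<\infty$ forces $E$ to be reduced with at most nodes, since otherwise $\Pic^0(E)=\mathbb G_a$.

\section{Hopf actions on division algebras of fractions}\label{sec:div}

\subsection{Descent}
Let $B$ be an $H$-module algebra and $\Aut_H(B)$ its group of $H$-linear automorphisms. For $\alpha\in\Aut_H(B)$, let $B_\alpha$ be the equivariant bimodule $B$ with right action twisted by $\alpha$. Then $B_\alpha\otimes_BB_\beta\cong B_{\alpha\beta}$. Moreover $B_\alpha\cong B$ exactly when $\alpha$ is conjugation by a unit of $B^H$. The first part of the next proof is a form of Ocneanu rigidity.

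\begin{lemma}\label{lem:descent}
Let $\DD$ be a simple $H$-module algebra of finite dimension over its center $Z$, a finitely generated field. Let $1=\sum\varepsilon_r$, where the $\varepsilon_r$ are invariant orthogonal idempotents and each $\varepsilon_r\DD\varepsilon_r$ is a division algebra. Let $F^s$ be a separable closure of $F=Z\cap\DD^H$.
\begin{enumerate}[(a)]
\item There are a finite dimensional semisimple $H$-simple $k$-algebra $B$ and an isomorphism of $H$-module algebras $\DD\otimes_FF^s\cong B\otimes F^s$ that carries each $\varepsilon_r$ into $B$.
\item Let $\mc G\le\Aut_H(B)$ be a closed subgroup fixing the $\varepsilon_r$, such that $\mc G(F^s)$ contains the Galois cocycle of this isomorphism. Then the maps $y\mapsto\alpha(y)b$, for $\alpha\in\mc G$ and $b\in B$, span $\End_k(\varepsilon_rB)$. Also, $B\varepsilon_r\otimes\varepsilon_rB$ is a direct sum of bimodules $B_\alpha$ with $\alpha\in\mc G$.
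\end{enumerate}
\end{lemma}

\begin{proof}
(a) By Etingof's theorem \cite{E}, the field $Z$ is algebraic over $F$, so $\dim_F\DD<\infty$. The algebra generated by $H$ and the left and right multiplications acts irreducibly on $\DD$ with commutant $F$. Hence $\DD\otimes_F\bar F$ is $H$-simple, and it is semisimple by Lemma \ref{lem:basic}(a).

Write $\DD=V\otimes F$ as an $H$-module, and let $\mc X$ be the $k$-scheme of $H$-linear associative products on $V$. Consider the orbit map $\Aut_H(V)_F\to\mc X_F$ through the product of $\DD$. Over $\bar F$, a tangent vector at this product is an $H$-linear Hochschild $2$-cocycle $c$. Lemma \ref{lem:basic}(b) gives an invariant separability element $\sum u\otimes u'$, and $c$ is the coboundary of the $H$-linear map $x\mapsto\sum u\,c(u',x)$. So the orbit map is smooth. Its image is open and therefore contains a point $B\in\mc X(k)$, and the fiber over $B$ has an $F^s$-point. Since $B^H$ is semisimple, conjugation by an invariant unit moves the $\varepsilon_r$ into $B$.

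(b) A $\mc G$-stable submodule of $\varepsilon_rB$ descends to a submodule of the simple $\DD$-module $\varepsilon_r\DD$. Burnside's theorem now gives the first claim. Suppose that $\sum x_i\otimes y_i$, with the $y_i$ independent, is killed by all of the morphisms
$$B\varepsilon_r\otimes\varepsilon_rB\to B_\alpha,\qquad x\otimes y\mapsto x\alpha(y).$$
Then $\sum x_if(y_i)=0$ for all $f\in\End_k(\varepsilon_rB)$, so each $x_i=0$. Thus $B\varepsilon_r\otimes\varepsilon_rB$ embeds in a finite sum of the simple equivariant bimodules $B_\alpha$.
\end{proof}

We write $\mc C(\Gamma,\omega,T,\varphi)$ for the category of bimodules over a twisted group algebra $k_\varphi T$ in $\Vect_\Gamma^\omega$. A simple object is given by a double coset $T\gamma T$ and an irreducible projective representation $\pi$ of $T\cap\gamma T\gamma^{-1}$, and its dimension is $[T:T\cap\gamma T\gamma^{-1}]\dim\pi$. The objects supported on $T$ form a copy of $\Rep T$. See \cite{O} and \cite[Section 9.7]{EGNO}.

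\begin{proposition}\label{pro:Gamma}
Let $H$ act inner faithfully on a division algebra $D$ that is finite over a finitely generated center $Z$. Let $B$ be as in Lemma \ref{lem:descent}, and let $\Gamma$ be the quotient of $\Aut_H(B)$ by the conjugations by invariant units. Let $T\le\Gamma$ be the stabilizer of a simple left $B$-module $W$.
\begin{enumerate}[(a)]
\item The simple equivariant $B$-bimodules are the $B_\gamma$ with $\gamma\in\Gamma$. We have $|\Gamma|=\dim H$, and $\Gal(F^s/F)$ maps onto $\Gamma$.
\item Up to the order of tensor products, $\Rep H\simeq\mc C(\Gamma,\omega,\Sigma,\psi)$ and $\Rep K\simeq\mc C(\Gamma,\omega,T,\varphi)$, for some $\Sigma\le\Gamma$ and suitable cochains.
\item The largest Hopf subalgebra $H_T\subseteq H$ acting trivially on $Z$ satisfies $\Rep H_T^\circ\simeq\Rep T$.
\item If $T$ is cyclic and normal in $\Gamma$, then $H$ is a group algebra.
\end{enumerate}
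\end{proposition}

\begin{proof}
(a) The tensor powers of $B\otimes B$ over $B$ are the bimodules $B\otimes B^{\otimes r}\otimes B$. By Lemma \ref{lem:descent}(b) and inner faithfulness, $B\otimes V\otimes B$ is a sum of bimodules $B_\gamma$ for every $H$-module $V$. Every equivariant bimodule is a quotient of one of these. Each $B_\gamma$ has multiplicity $\dim B$ in $B\otimes H\otimes B$, which gives $|\Gamma|=\dim H$. The same argument applies when $\mc G$ is the preimage of the image of $\Gal(F^s/F)$, so this image is $\Gamma$.

(b) By (a), the equivariant bimodules form a category $\Vect_\Gamma^\omega$. Its dual with respect to the equivariant right $B$-modules is $\Rep H$. Its dual with respect to all left $B$-modules is $\Rep K$, where a $K$-module $M$ acts by $W'\mapsto W'\otimes M$ through $\rho$ \cite[Section 7.12]{EGNO}. These duals have the stated form \cite{O}.

(c) The module $M$ is supported on $T$ exactly when $W'\otimes M$ is a multiple of $W'$ for every simple $W'$. This says that $\rho(z)=z\otimes1$ in $B\otimes\End(M)$ for all central $z$.

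(d) All simple $K$-modules have dimension one by (b).
\end{proof}

\subsection{The graded case}\label{ssec:graded}
Let $H$ act inner faithfully on $U$. Let it also act on a $\ZZ$-algebra $\bD$ in which every nonzero element of every $D_{s,r}$ is invertible. Assume that the $H$-module $D_{s,r}$ has degree $s-r$, that $D_{r+1,r}$ contains $U$, and that $D=D_{0,0}$ has finite degree $e$ over a finitely generated center $Z$. The main example comes from the graded ring of fractions of $R$.

\begin{lemma}\label{lem:faithful}
The action of $PH$ on $D$ is faithful.
\end{lemma}

\begin{proof}
Let $N$ be a large multiple of $m$. Apply Lemma \ref{lem:descent} to $\DD=\bigoplus_{0\le r,s\le N}D_{s,r}$, and put $B_{s,r}=\varepsilon_sB\varepsilon_r$. Take the tensor product over $B$ of the bimodules $B\varepsilon_r\otimes\varepsilon_rB$ for $r=0,N,N-1,\dots,0$, and multiply by $\varepsilon_0$ on both sides. It follows that
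$$B_{0,0}\otimes B_{0,N}\otimes B_{N,N-1}\otimes\cdots\otimes B_{1,0}\otimes B_{0,0}$$
is a multiple of $B_{0,0}$ as an $H$-module. It contains $B_{0,N}\otimes U^{\otimes N}$, and hence every simple $PH$-module.
\end{proof}

From now on $B$, $\Gamma$, $W$ and $T$ are attached to the action of $PH$ on $D$. For $r\in\ZZ$, let $I_r$ be the set of isomorphism classes of simple $H$-equivariant right $B$-modules of degree $r$. The group $\Gamma$ acts on $I_r$ by $X\gamma=X\otimes_BB_\gamma$. Put $\Phi X=X\otimes_BW$.

\begin{lemma}\label{lem:T}
The group $T$ is transitive on each $I_r$, and $|T|$ divides $e^2$. If $T$ is cyclic, then it acts freely on $I_r$ and each $\Phi X$ is a line. If $e$ is prime to $\dim H$, then $PH$ is a group algebra.
\end{lemma}

\begin{proof}
Let $X,Y\in I_r$ and $X^\vee=\Hom_B(X,B)$. The bimodule $X^\vee\otimes Y$ has degree zero. By adjunction it is the sum of those $B_\gamma$ with $X\gamma\cong Y$, each taken once. Applying $W^*\otimes_B-\otimes_BW$ gives
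$$\dim\Phi X\cdot\dim\Phi Y=|\{\gamma\in T\mid X\gamma\cong Y\}|.$$
Taking $Y=X$ shows that $\Phi X\neq0$, and so $T$ is transitive. For $Y=X$ the same decomposition shows that the projective action of the stabilizer $T_X$ on $\Phi X$ gives a basis of $\End(\Phi X)$. If $T_X$ is cyclic, it must therefore be trivial.

All $X\in I_0$ have the same multiplicity in $B$. Hence $e=\dim\Phi B$ is a multiple of $[T:T_X]\,|T_X|^{1/2}$. The last claim follows from Proposition \ref{pro:Gamma}(d).
\end{proof}

\begin{lemma}\label{lem:Hprime}
Suppose that $\bD$ comes from a graded ring of fractions $\bigoplus D_r$. Then there is a Hopf subalgebra $H'\subseteq H$ containing the scalars, with $PH'=(PH)_T$.
\end{lemma}

\begin{proof}
Let $I\subset K_0$ be the Hopf ideal dual to $(PH)_T$. Then $D\otimes I$ is the ideal of $D\otimes K_0$ generated by the elements $\rho(z)-z\otimes1$ with $z\in Z$. All nonzero elements of $D_1$ induce the same automorphism of $Z$ by conjugation. So for $0\ne x\in U$, conjugation by $\rho(x)$ permutes these generators. Since $\rho(x)$ generates $D_1\otimes K_1$ over $D\otimes K_0$ on either side, we get $K_1I=IK_1$. Thus $KI$ is a Hopf ideal meeting $K_0$ in $I$, and we take $H'=(K/KI)^\circ$.
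\end{proof}

\subsection{The covering quiver}
Suppose that $T$ is cyclic, and choose a basis of each line $\Phi X$. For $X\in I_r$, $Y\in I_s$ and an $H$-module $V$ of degree $s-r$, let $V(Y,X)$ be the space of equivariant $B$-module maps $Y\to V\otimes X$. The functor $\Phi$ embeds it in $V$, and
$$V=\bigoplus_YV(Y,X),\qquad (V\otimes V')(X',X)=\bigoplus_YV(X',Y)\otimes V'(Y,X).$$
The \emph{covering quiver} has vertex set $\bigsqcup_{r\in\ZZ}I_r$ and arrow spaces $U(Y,X)$. Its paths of length $s$ from any one vertex span $U^{\otimes s}$. It is connected, because $U^{\otimes N}\otimes X$ contains all of $I_{r+N}$ for large multiples $N$ of $m$.

Each $\gamma\in\Gamma$ gives isomorphisms $V(Y,X)\to V(Y\gamma,X\gamma)$, natural in $V$ and compatible with tensor products. They depend on a choice of isomorphisms $X\otimes_BB_\gamma\cong X\gamma$. So they are defined up to a \emph{gauge transformation}, that is, up to factors $c_Y/c_X$. By naturality, $\Gamma$ permutes the path components of any submodule of $U^{\otimes s}$, such as $\Rel$ or $kw$. If $\gamma\in T$, then $V(Y\gamma,X\gamma)$ and $V(Y,X)$ are the same subspace of $V$.

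\begin{lemma}\label{lem:quiver}
\begin{enumerate}[(a)]
\item If subspaces $V'(Y,X)\subseteq V(Y,X)$, given for $X\in I_0$, are permuted by $\Gamma$, then $\sum_YV'(Y,X)$ is an $H$-submodule of $V$.
\item For $X\in I_0$, the stabilizer $\Gamma_X$ permutes the primitive idempotents of $\End_B(X)\cong Z(B)$ simply transitively.
\item If $\gamma\in\Gamma$ fixes every vertex and acts on the arrows by a gauge transformation, then $\gamma=1$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) The images of these maps define submodules $M(X)\subseteq V\otimes X$, which extend additively to all $X$ of degree zero. The submodule $M(B)\subseteq V\otimes B$ is stable under right multiplication and under $1\otimes\Aut_H(B)$. By Lemma \ref{lem:descent}(b) it equals $V'\otimes B$ for a submodule $V'$. Hence $M(X)=V'\otimes X$, and we apply $\Phi$.

(b) By Lemma \ref{lem:T}, the module $X$ contains each simple $B$-module once, and $\Gamma=\Gamma_XT$ with $\Gamma_X\cap T=1$. The primitive idempotents of $Z(B)$ form the $\Gamma$-set $\Gamma/T$.

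(c) Let $X\in I_0$ and $V=U^{\otimes N}$. Then $\gamma$ acts by a scalar on $V(X,X)=(V\otimes\End_B(X))^H$. As $V$ contains all simple $PH$-modules, $\gamma$ acts on the algebra $\End_B(X)$ by this scalar, hence trivially. Now use (b).
\end{proof}

\section{Hopf actions on twisted polynomial rings}\label{sec:twist}

We return to characteristic zero. Let $Y\subseteq V^*$ be either the whole space or, with $\dim V=4$, the cone over a smooth quadric. A \emph{finite twist} of $k[Y]$ is a graded algebra isomorphic to $k[Y]_J$, where $J$ is a twist of $k\pi$ for a finite group $\pi\le GL(V)$ preserving $Y$.

\begin{theorem}\label{thm:twist}
Let a semisimple Hopf algebra $H$ act inner faithfully on a finite twist $A$ of $k[Y]$, preserving the grading. Then there are a finite group $G\le GL(V)$ preserving $Y$, a twist $J$ of $kG$, and an identification $A=k[Y]_J$ under which $H$ is a Hopf subalgebra of $(kG)^J$. In particular, twisting $A$ by a twist of $H$ gives another finite twist of $k[Y]$.
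\end{theorem}

\begin{proof}
After shrinking $\pi$ and changing $J$ by a gauge equivalence, we may assume that $(k^\pi)_J$ is a matrix algebra \cite{Mov,EG2}. Then $A\cong(k[Y]\otimes(k^\pi)_J)^\pi$ is an order over the normal domain $k[Y]^\pi$ in a central simple algebra. By \cite{E}, such an order is integral over its central invariants. So $A$ is a finite module over $Z_0=k[Y]^\pi\cap A^H$.

The free product $\mc H=H*(k\pi)^J$ is a Hopf algebra acting on $A$. Its twist $\mc H'$ by $J^{-1}$ acts on $k[Y]$. For $x\in V$ and $y\in V^*$, let $a_x(y)\in(\mc H')^*$ be the matrix coefficient $h\mapsto\langle y,hx\rangle$. We will show that these elements commute.

Let $y\in Y$, and let $\mf n\subset Z_0$ be the maximal ideal below $y$. The ideal $\mf nA=\mf nk[Y]$ is $\mc H$-stable and has finite codimension. Its radical $I$ in $A$ is stable under $H$ and under $(k\pi)^J$, by Lemma \ref{lem:basic}(a). Twisting preserves products of stable ideals, so $I$ is also its radical in $k[Y]$. Thus $\mc H'$ preserves the ideal of a finite subset of $Y$ containing $y$. For $x\in V$, choose a polynomial $p$ with distinct roots such that $p(x)\in I$. Applying the coaction and evaluating at $y$ gives $p(a_x(y))=0$.

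Commutators can be tested on finite dimensional subcoalgebras of $\mc H'$. So we may regard the $a_x(y)$ as matrices, which are diagonalizable for $y\in Y$. By the theorem of Motzkin and Taussky \cite{MT}, two matrices commute if all their linear combinations are diagonalizable. Suppose that $y$ and $y'$ span a subspace of $Y$. Then $[a_x(y),a_x(y')]=0$. Also $[a_x(y),a_{x'}(y)]=0$, because $k[Y]$ is commutative. Polarize the first identity in $x$ and the second in $y$, and add the results. This gives
$$[a_x(y),a_{x'}(y')]=0,$$
which proves the claim if $Y=V^*$.

For the quadric, choose an isotropic basis $y_1,\dots,y_4$ whose only nonzero pairings are $(y_1,y_3)=(y_2,y_4)=1$. The displayed identity applies to $y_i,y_j$ with $i-j$ odd. It also applies to $y_1+y_2$ and $y_3-y_4$, whence
$$[a_x(y_1),a_{x'}(y_3)]=[a_x(y_2),a_{x'}(y_4)].$$
The right side commutes with $a_x(y_1)$. Since $\mathrm{ad}\,a_x(y_1)$ is diagonalizable, both sides vanish. This proves the claim.

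The $a_x(y)$ therefore generate a finite dimensional commutative semisimple subbialgebra of $(\mc H')^\circ$. It is the algebra of functions on a finite group $G$, and the action of $\mc H'$ factors through a Hopf map $\mc H'\to kG$. The group $G$ contains $\pi$ and preserves $Y$. Twisting back gives a Hopf map $\mc H\to(kG)^J$, which is injective on $H$ by inner faithfulness.
\end{proof}

\section{Proof of Theorem \ref{thm:main}: generic and toric algebras}\label{sec:first}

In this section and the next we assume Hypothesis \ref{hyp}, with $R$ of dimension three. An automorphism of $\bR$ is determined up to scalars by its action on $E$, and this action extends to $\PP$. So by Lemma \ref{lem:lift}, case (a) of Theorem \ref{thm:main} holds whenever $PH$ is a group algebra.

\begin{proposition}\label{pro:generic}
If $D$ is commutative, or if $\tau$ has infinite order, then $PH$ is a group algebra.
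\end{proposition}

\begin{proof}
The first case follows from Lemma \ref{lem:T}. Suppose that $\tau$ has infinite order and that $PH$ is not cocommutative. As in \cite{CEW,EW2}, we define all of the data over a finitely generated subring $k_0\subset k$. After inverting an element of $k_0$, the following hold for every homomorphism $k_0\to\kappa=\overline{\mathbb F}_p$: the algebra $R_\kappa$ is regular; the Hopf algebra $H_\kappa$ is semisimple, cosemisimple and inner faithful on $U_\kappa$; and $PH_\kappa$ is not cocommutative.

We can choose the homomorphism so that the order of $\tau_\kappa$ is prime to $\dim H$. If $\Pic^0(E)=\mathbb G_a$, then any large $p$ will do. For a point of infinite order on $\mathbb G_m$ or on an elliptic curve, this is the consequence of Perucca's theorem given in \cite[Section 7]{EW2}. Lemma \ref{lem:T} now shows that $PH_\kappa$ is cocommutative, a contradiction.
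\end{proof}

We call $E$ \emph{toric} if it is a triangle in $\PP^2$ or a quadrilateral of rulings in $\PP^1\times\PP^1$.

\begin{proposition}\label{pro:toric}
If $E$ is toric and $\tau$ has finite order, then case (b) of Theorem \ref{thm:main} holds.
\end{proposition}

\begin{proof}
We first arrange that $R$ is PI. Let $\nu$ be the automorphism with $ga=\nu(a)g$. The dualizing sheaf of $E$ is trivial, so the Nakayama automorphism of $R/gR$ is scalar. By \cite[Lemma 1.5]{RRZ}, that of $R$ agrees with $\nu^{\pm1}$ up to a scalar. Since $S^2=\mathrm{id}$ and the homological determinant has finite order, \cite[Theorem 0.1]{CWZ} shows that some power $\nu^N$ commutes with $H$. We may assume that the Zariski closure of $\langle\nu^N\rangle$ is connected. It is then divisible, so it contains an element $\theta$ with $\theta^{\ell N}=\nu^{-N}$.

Replace $R$ by its Zhang twist by $\theta$, on which $H$ still acts. This replaces $\nu$ by $\nu\theta^\ell$, up to a scalar. Conjugation by $g^N$ is now a scalar automorphism that fixes $g$. So a power of $g$ is central. As $D$ is PI, so is $R$.

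Let $A=R$ in the quadratic case and $A=R^{(2)}$ in the cubic case, and let $Y$ be the cone over $\PP$. We claim that $A$ is a finite twist of $k[Y]$. For toric $E$, the $\ZZ$-algebra $\bR$ depends only on $\tau$. It is obtained from the commutative one by multiplying the structure constants in the monomial basis by scalars. The monomials of degree one are the forms that vanish on a component of $E$, so they do not depend on the level. Hence the monomials of $A$, modulo scalars, form a monoid $M$, and $A=k_c[M]$ for a $2$-cocycle $c$ on its group of fractions $\Pi$.

The shift of levels acts on monomials through a symmetry of the triangle or the square. Thus $\Pi$ is virtually abelian, and $k[M]$ is the Zhang twist of $k[Y]$ by a permutation $s$ of the variables. This is a finite twist, given by $\sum_r\varepsilon_r\otimes s^r$, where $\varepsilon_r$ projects onto degree $r$ modulo the order of $s$.

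Since $k_c[\Pi]$ is PI, the class of $c$ is trivial on a subgroup of finite index. It therefore has finite order, and it defines a central extension of $\Pi$ by a finite cyclic group. This extension is residually finite, so we may take $c$ to be inflated from a finite quotient $\bar\Pi$. Then $c$ is a twist of the Hopf algebra $k^{\bar\Pi}$, which acts on $k[M]$. The last statement of Theorem \ref{thm:twist} proves the claim.

Let $H_A$ be the quotient of $H$ that acts inner faithfully on $A$. By Lemma \ref{lem:faithful}, both $PH$ and $PH_A$ are the image of $H$ in $\End_k(D)$. Apply Theorem \ref{thm:twist} to $H_A$, and factor out the scalars.
\end{proof}

\section{Proof of Theorem \ref{thm:main}: the remaining curves}\label{sec:second}

We may now assume that $\tau$ has finite order $e>1$ and that $E$ is not toric. In the cubic case $\sigma$ interchanges bidegrees, so $E$ has no component of bidegree $(1,2)$ or $(2,1)$. Therefore $E$ has a component $C$ of one of the following kinds:
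\begin{itemize}
\item $C=E$ is smooth, or irreducible with one node;
\item $C$ is a smooth conic or a smooth $(1,1)$-curve, which meets the rest of $E$ in two nodes.
\end{itemize}
In each case $U=H^0(C,L_r)$ for every $r$.

\subsection{The group $T$}
Restrict the elements of $\bR$ to $C$. The kernel is generated by elements $f_r$ with $f_{r+1}U=Uf_r$. If $C=E$, we take $f_r=g$. Otherwise $f_r$ spans the kernel in degree two. The kernel in degree three has dimension $\dim U$, which gives $f_{r+1}U=Uf_r$, and a comparison of Hilbert series shows that the $f_r$ generate. As $\bR/(f)$ has no zero divisors, the $f$-adic order is a valuation on $\bD$. Let $\mc V\subset D$ be its valuation ring and $\mf m$ the maximal ideal, so that $\mc V/\mf m=k(C)$. Conjugation by $f$ induces an automorphism $\eta$ of $E$ that preserves $C$ and satisfies $\eta^*L_{r+\deg f}\cong L_r$.

We use two standard facts about discrete valuations on central division algebras in residue characteristic zero \cite{TW}. First, $\mc V$ is the unique maximal order over $\mc V\cap Z$. Second, $k(C)$ is a cyclic extension of the residue field of $Z$, whose group is generated by conjugation by a uniformizer, that is, by $\eta|_C$.

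\begin{lemma}\label{lem:Theta}
The group $T$ is cyclic, say of order $t$, and $(PH)_T=k\Theta$ for a cyclic group $\Theta$ of order $t$ acting faithfully on $C$. If $C=E$, then $\Theta$ acts by translations. Otherwise it fixes the two nodes on $C$. At each level, the nonzero spaces $U(Y,X)$ are the eigenspaces of $\Theta$.
\end{lemma}

\begin{proof}
Let $H'$ be as in Lemma \ref{lem:Hprime}; it acts $Z$-linearly on $D$. Put $\mc A=\{x\in D\mid H'x\subseteq\mc V\}$. This is the largest $H'$-stable order over $\mc V\cap Z$. Its radical $\mf r=\mc A\cap\mf m$ is stable by Lemma \ref{lem:basic}(a). The identity $(hx)y=\sum h_1\bigl(x\,(S(h_2)y)\bigr)$ shows that the order $\{x\mid x\mf r\subseteq\mf r\}$ is stable, so it equals $\mc A$. If $\mc A\ne\mc V$, the socle of $\mc V/\mc A$ gives $x\in\mc V\setminus\mc A$ with $x\mf r\subseteq\mc A\cap\mf m=\mf r$. This is impossible, so $\mc V$ and $\mf m$ are stable.

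The elements of positive valuation in $D_{s,r}$ form the stable subspace $D_{s,0}\mf mD_{0,r}$. By the same identity, those of nonnegative valuation also form a stable subspace. So $H'$ acts on the residue $\ZZ$-algebra, which satisfies the hypotheses of Section \ref{ssec:graded}. By Lemmas \ref{lem:faithful} and \ref{lem:T}, we have $PH'=k\Theta$ for a group $\Theta$ acting faithfully on $k(C)$. It fixes the residue field of $Z$, so $\Theta\subseteq\langle\eta|_C\rangle$. By Proposition \ref{pro:Gamma}(c), $T$ is abelian with character group $\Theta$.

For the action on $C$, it suffices to show that $\eta$ acts trivially on $\Pic^0(E)$. Let $L_{\ell-2}$ vary in its coset of $\Pic^0(E)$. This gives a connected family of $\ZZ$-algebras in which $f$ and $\eta$ vary algebraically, so the action of $\eta$ on $\Pic^0(E)$ is constant. That action fixes $\tau$, which has infinite order for some members of the family. Hence it is trivial.

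Finally, let $\theta$ generate $\Theta$, and take $h_{s,r}\in H'$ as in Lemma \ref{lem:lift}. Since $\theta$ fixes the center of $B$, there is $u\in GL(W)$ with $u(bv)=\theta(b)u(v)$. For $X\in I_r$, the map $h_{r,0}\otimes u$ acts on $\Phi X$ by a scalar $c_X$. Then $h_{r+1,r}$ acts on $U(Y,X)$ by $c_Y/c_X$. If $\gamma$ generates $T$, then $U(Y\gamma,X\gamma)=U(Y,X)$, so $c_{X\gamma}/c_X$ is constant on the connected covering quiver. This constant is a $t$-th root of unity. It is primitive because $\theta$ has order $t$ on $\bR$ modulo scalars. So distinct $Y$ give distinct eigenvalues.
\end{proof}

If $t=1$, then $PH$ is a group algebra, so we assume that $t>1$. If $C=E$, then the translations in $\Theta$ preserve $L_r$. Hence $t=\dim U$, and the eigenspaces of $\Theta$ on $U$ are lines.

\subsection{Irreducible curves}

\begin{proposition}\label{pro:cubic}
If $R$ is cubic and $E$ is irreducible, then $PH$ is a group algebra.
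\end{proposition}

\begin{proof}
Each $I_r$ has two elements, and one arrow joins each vertex to each vertex of the next level. The tensor $w$ is a combination of the eight paths between two given vertices. If one of its coefficients vanishes, then the first two arrows of that path define a point of $E$ fixed by $\Theta$. Only the node can be fixed, and by nondegeneracy two vanishing coefficients cannot give the same point. So at most one coefficient vanishes. Hence at each level some relation involves all four paths between its endpoints.

Suppose that $\gamma\in\Gamma$ fixes all vertices, and let it multiply the arrow $i\to j$ at level $r$ by $a_r(j,i)$. For each $r$ there are $i$ and $i'$ such that $a_{r+2}(i',l)\,a_{r+1}(l,j)\,a_r(j,i)$ is independent of $j$ and $l$. This shows first that $a_r(j,i)=b_{r+1}(j)b_r'(i)$ for suitable functions $b_r,b'_r$. It then shows that $b_rb_r'$ is constant on $I_r$. So $\gamma$ is a gauge transformation, and $\gamma=1$ by Lemma \ref{lem:quiver}(c).

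Thus $\Gamma$ embeds in a product of groups of order two. It is abelian, and Proposition \ref{pro:Gamma}(d) applies.
\end{proof}

\begin{proposition}\label{pro:smooth}
If $R$ is quadratic and $E$ is smooth, then case (a) or (c) of Theorem \ref{thm:main} holds.
\end{proposition}

\begin{proof}
The $\ZZ$-algebra $\bR$ is that of a Sklyanin algebra. In Hesse coordinates that diagonalize $\Theta$, we have
$$w=\sum_{a+b+c=0}\lambda_{b-a}\,x_cx_bx_a\qquad(a,b,c\in\ZZ/3),$$
where the $\lambda_s$ are nonzero and their cubes are not all equal. Identify each $I_r$ with $\ZZ/3$, so that $T$ acts by simultaneous translation and the arrow $i\to j$ is $x_{j-i}$. The path $i\to j\to l\to i$ then has coefficient $c(i,j,l)=\lambda_{i+j+l}$ in $w$.

The submodule $kw$ identifies $I_{r+3}$ with $I_r$ as $\Gamma$-sets, and so we get a homomorphism $\Gamma\to S_3^3$. Every relation involves all three paths between its endpoints. So for an element of the kernel, the product $a_{r+1}(l,j)a_r(j,i)$ is independent of $j$. As in the preceding proof, this element is a gauge transformation. Hence $\Gamma\le S_3^3$.

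An element of $\Gamma$ changes $c$ by factors that depend on at most two of $i,j,l$. Such factors cancel in
$$\kappa(i,j,l)=\prod_{\delta\in\{\pm1\}^3}c(i+\delta_1,j+\delta_2,l+\delta_3)^{\delta_1\delta_2\delta_3}=(\lambda_{s-1}/\lambda_{s+1})^3,\qquad s=i+j+l.$$
Write $\gamma\in\Gamma$ as a triple of affine maps of $\ZZ/3$, with linear parts $\epsilon_1,\epsilon_2,\epsilon_3\in\{\pm1\}$. Then $\kappa\circ\gamma=\kappa^{\epsilon_1\epsilon_2\epsilon_3}$. If $\epsilon_1=\epsilon_2=\epsilon_3$ for every $\gamma$, then $T$ is normal and (a) holds.

Otherwise the linear forms $i+j+l$ and $\epsilon_1i+\epsilon_2j+\epsilon_3l$ are independent for some $\gamma$. As $\kappa$ is a function of each of them, it is constant. The product of its values over $s$ is $1$, and $\kappa\neq1$, so $\kappa$ is a primitive cube root of unity. After rescaling $w$ and possibly changing the signs of the indices, $(\lambda_0,\lambda_1,\lambda_{-1})=(1,\zeta,\zeta^{-1})$ up to cube roots of unity. These are removed by rescaling the variables at each level, since $(b-a)^2=2a^2+2b^2-c^2$. So $R$ is a Zhang twist of $\Fer$.

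Moreover $\epsilon_1\epsilon_2\epsilon_3=1$ for all $\gamma$, so $\Gamma\le C_3^3\rtimes C_2^2$. The conjugates of $T$ generate a group of order $9$ if the image of $\Gamma$ in $C_2^2$ has order two, and of order $27$ if it has order four. Hence $\dim PH=|\Gamma|$ is $18$, $54$ or $108$.

Let $\Sigma=\Gamma_X$ with $X\in I_0$. It embeds in $S_3\times S_3$ through its action on $I_1$ and $I_2$. By Lemma \ref{lem:quiver}(b), $PH$ acts on $\End_B(X)\cong k^\Sigma$ and commutes with the translations on one side. This gives a Hopf map $PH\to k\Sigma$, which is onto because $\End_B(X)^H=k$. It is trivial on $k\Theta$, since $\Theta$ fixes $Z(B)$. As $\dim PH=3|\Sigma|$, the sequence in (c) is exact.
\end{proof}

\subsection{Degeneration to a toric curve}

\begin{proposition}\label{pro:degen}
In the remaining cases, case (b) of Theorem \ref{thm:main} holds.
\end{proposition}

\begin{proof}
We construct a regular $H$-module algebra, generated by a copy of $U$, whose point scheme is toric or equal to $\PP$. Propositions \ref{pro:generic} and \ref{pro:toric} then give the result.

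\smallskip
\noindent\underline{Case 1}: \emph{$E$ is an irreducible nodal plane cubic.}
The tensor $w$ is a combination of nine monomials in the eigenvectors of $\Theta$, no two of which agree in two positions. Contracting $w$ with one of the three fixed points of $\Theta$ in $\PP^2$ gives a monomial matrix. Its rank is two if the point lies on $E$, and three otherwise. The node is the only fixed point on $E$, so exactly one of the nine coefficients vanishes.

The arrows from $I_0$ that do not begin a path with vanishing coefficient are permuted by $\Gamma$. By Lemma \ref{lem:quiver}(a), the plane $U'\subset U$ of forms vanishing at the node is $H$-stable. This plane does not depend on the level. Filter the tensor algebra by the number of factors in $U'$, and replace $U$ and $\Rel$ by their associated graded modules. This deletes the two monomials of $w$ that lie in $(U')^{\otimes3}$. After renaming the variables at each level, the other six are the permutations of $xyz$. The resulting tensor is nondegenerate and of the required kind.

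\smallskip
\noindent\underline{Case 2}: \emph{$E$ is the union of a conic and a line.}
Here $\bR$ depends only on $\tau$, and it is the $\ZZ$-algebra of $k\langle x,y\rangle[z]/(xy-qyx-z^2)$. The line is $z=0$. A generator of $\Theta$ acts on $x,y,z$ with eigenvalues $\xi,\xi^{-1},1$, where $\xi$ has order $t$. If $t=2$, then the $z$-arrows are the only arrow spaces of dimension one. If $t\ge3$, then they are the only arrows that begin three paths of $w$. In both cases $\Gamma$ permutes them, so $kz$ is $H$-stable. Passing to the associated graded algebra for the $z$-adic filtration gives a skew polynomial ring, up to a Zhang twist.

\smallskip
\noindent\underline{Case 3}: \emph{$R$ is cubic and $C$ has bidegree $(1,1)$.}
At each level let $x$ and $y$ be the sections on $C\cong\PP^1$ that vanish at the two nodes, normalized so that $f=xy-yx$. The relations express the normality of $f$. Since $\eta$ fixes the nodes, they have the form $fx=\lambda xf$ and $fy=\lambda'yf$ with $\lambda\lambda'\ne0$. Thus $w$ contains $xxyy$, $yyxx$, $xyyx$ and $yxxy$. Its only other possible terms are the \emph{alternating} monomials $xyxy$ and $yxyx$. At least one of these occurs, since $E$ is neither toric nor $\PP$.

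Identify $I_r$ with $\ZZ/t$ so that the arrows are $x\colon i\to i$ and $y\colon i\to i+1$. The arrows at one level form a cycle of length $2t$. So at each level an element $\gamma\in\Gamma$ either preserves the two labels or interchanges them. We claim that it does the same at all levels. If $t\ge3$, then $\gamma$ preserves the labels at level $r$ if and only if it preserves the cyclic order of $I_r$, and also if and only if it preserves that of $I_{r+1}$. If $t=2$, write monomials as vectors of even weight in $\mathbb F_2^4$. Then $\gamma$ acts by a translation that preserves the set of monomials missing from $w$. This set is $\{0000,1111\}$ together with at most one more vector, so the translation is by $0000$ or $1111$. This proves the claim.

Hence $\Gamma$ preserves the set of alternating paths. Delete the alternating terms $xyx$ and $yxy$ from the two relations. The span of the results does not depend on the level, because $\sigma$ preserves the pair of nodes. It is $H$-stable by Lemma \ref{lem:quiver}(a). Its tensor is a combination of $xxyy$, $yyxx$, $xyyx$ and $yxxy$ with nonzero coefficients, so it defines an algebra of the required kind.
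\end{proof}

This completes the proof of Theorem \ref{thm:main}.

\section{The exceptional action}\label{sec:exc}

\begin{proof}[Proof of Proposition \ref{pro:exc}]
Let $Q$ be the quiver with vertices $(r,i)\in(\ZZ/3)^2$ and one arrow $(r,i)\to(r+1,j)$ for all $r,i,j$. Give the cycle through $(0,i)$, $(1,j)$, $(2,l)$ the coefficient $\zeta^{(i+j+l)^3}$, which is well defined. Let $\mc B$ be the Jacobian algebra of this potential. The translation group $P=(\ZZ/3)^2$ preserves the potential and is simply transitive on the vertices. Its invariant ring $\mc B^P$ is $\Fer$, with $x_a$ the sum of the arrows for which $j-i=a$.

Let $G$ be the finite group of automorphisms of $kQ$ that permute the vertices, permute the arrows up to ninth roots of unity, and preserve the potential. The polynomial $(i+j+l)^3$ equals $6ijl$ plus terms in at most two variables. Translations of $i,j,l$ and changes of two signs alter $ijl$ only by such terms, which can be absorbed into the arrows. So every element of $C_3^3\rtimes C_2^2$ lifts to $G$. In particular, the stabilizer $G_0$ of the vertex $o=(0,0)$ maps onto the group $S_3\times S_3$ of permutations of $j$ and $l$.

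The exact factorization $G=PG_0$ defines a semisimple bismash product $k^P\#kG_0$ \cite{Ta}. Identify $\mc B^P$ with the span of the paths that start at $o$. Its product is $a*b=a\,p(b)$, where $a$ ends at $p(o)$. Let $G_0$ act naturally, and let $k^P$ act by projecting onto the paths with a given endpoint. If $sp=p's'$ with $s,s'\in G_0$ and $p'\in P$, then $s(a*b)=s(a)*s'(b)$. This is the module algebra axiom for the bismash product. Let $H$ be the quotient that acts inner faithfully. The module $U^{\otimes N}$ is the span of the paths of length $N$ from $o$ in $kQ$. The tensor $w$ is the part of the potential based at $o$, so it is invariant. Thus the homological determinant is trivial, and $m=3$.

Choose lifts $s\in G_0$ of the $36$ elements of $S_3\times S_3$, and compose them with the three endpoint projections on $U^{\otimes N}$, for a large multiple $N$ of $3$. These $108$ operators are linearly independent, as one sees by applying them to paths that visit every vertex. So $\dim PH\ge108$. The Fermat cubic has only $54$ projective automorphisms, so $PH$ is not a group algebra. By Table 1, $\dim PH=108$ and $\dim H=324$. If $H$ preserved $g\Fer$, then Lemma \ref{lem:T}, applied to the fractions of $\Fer/g\Fer$, would show that $PH$ is a group algebra.

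Finally, a one-dimensional submodule $kw'$ of $U^{\otimes3}$ consists of paths ending at a vertex fixed by $G_0$, which must be $o$. The ratio of the coefficients of $w'$ and $w$ is then a function of $(j,l)$ that is semi-invariant under $S_3\times S_3$. Such a function is constant, so $kw'=kw$. This proves the last assertion.
\end{proof}

\section{Proof of Theorem \ref{thm:C}}\label{sec:Jordan}

Let $R$ be PI of global dimension $d$. By \cite{SZ}, it is a domain, it is finite over its center, and its nonzero finite dimensional modules have projective dimension $d$. In this section $D$ is the full division algebra of fractions of $R$. We take $F$, $B$, $\Gamma$ and $\Sigma$ from Proposition \ref{pro:Gamma}, applied to the action of $H$ on $D$.

For an $H$-module algebra $A$, let $\Lambda(A)=A\otimes B^{\mathrm{op}}\otimes H$ be the algebra whose modules are the equivariant $A$-$B$-bimodules, with $a\otimes b\otimes h$ acting by $x\mapsto a(hx)b$. It is free of finite rank over $A\otimes B^{\mathrm{op}}$ on both sides. The group $\Aut_H(B)$ acts on it through the factor $B^{\mathrm{op}}$. Conjugations by invariant units act by inner automorphisms, so $\Gamma$ acts on the center. For $R\#H$ in place of $\Lambda(R)$, the primeness and homological statements below appear in \cite{LZ}.

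\begin{lemma}\label{lem:Lambda}
The algebra $\Lambda(R)$ is prime, affine and PI. It has global dimension $d$, and all its simple modules have projective dimension $d$. The group $\Gamma$ acts faithfully on its center.
\end{lemma}

\begin{proof}
The algebra $\Lambda(D)\otimes_FF^s\cong\Lambda(B)\otimes F^s$ is semisimple, and its simple modules are the $B_\gamma$. The Galois group permutes them by twisting the left action, and it is transitive by Proposition \ref{pro:Gamma}(a). So $\Lambda(D)$ is simple. The group $\Gamma$ permutes them freely by twisting the right action, so it acts faithfully on the center of $\Lambda(D)$.

Let $I$ be a nonzero ideal of $\Lambda(R)$. Right multiplication by a nonzero element of $R$ is injective on the finite dimensional left $D$-space $DI$, hence bijective. So $DI$ is a right ideal of $\Lambda(D)$, and by symmetry $DI=ID$ is an ideal. Thus $1\in DI$ and $I\cap R\ne0$. It follows that $\Lambda(R)$ is prime. It is affine and PI because it is finite over $R$. By Posner's theorem, the fraction field of its center is the center of $\Lambda(D)$.

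Lemma \ref{lem:basic}(b) bounds the global dimension by that of $R\otimes B^{\mathrm{op}}$, which is $d$. Simple modules are finite dimensional, so they have projective dimension $d$ over $R$, and hence over $\Lambda(R)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:C}]
(a) Lemma \ref{lem:Lambda} says that $\Lambda(R)$ is homologically homogeneous in the sense of \cite{SVdB}. So its center $Z$ is a normal affine domain of dimension $d$. Ingalls and Yasuda \cite{IY}, refining \cite{SVdB}, proved that $\Spec Z$ together with the ramification divisor is a Kawamata log terminal pair. By \cite{HM}, the fibers of a resolution of such a variety are rationally chain connected. The ring $Z$ is connected graded, so the closure of a general $\mathbb G_m$-orbit is a rational curve through the vertex. Hence a smooth projective model of $\Spec Z$ is rationally chain connected, and therefore rationally connected. We may choose the model so that $\Gamma$ acts on it.

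By \cite[Theorem 4.2]{PS} and Birkar's theorem \cite{Bi}, a finite group acting on a rationally connected projective variety of dimension $d$ has a subgroup with a fixed point, whose index is bounded in terms of $d$. This subgroup acts faithfully on the tangent space, so it embeds in $GL_d(k)$. The classical theorem of Jordan now gives a normal abelian subgroup $N\le\Gamma$ as required.

(b) Identify $\Rep H$ with the $k_\psi\Sigma$-bimodules in $\Vect_\Gamma^\omega$. A bimodule $M$ corresponds to an $H$-module of dimension $\dim M/|\Sigma|$. Let $M=\bigoplus M_\gamma$ correspond to $U$. Then $\dim M_\gamma\le n$, and the support of $M$ generates $\Gamma$. So each coset of $N$ contains an element $\gamma$ in the support of $M^{\otimes i}$ for some $i\le j$. For this element, $[\Sigma:\Sigma\cap\gamma\Sigma\gamma^{-1}]\le n^j$. The group $\gamma(N\cap\Sigma)\gamma^{-1}$ depends only on the coset $\gamma N$. Hence the normal core $N_1$ of $N\cap\Sigma$ in $\Gamma$ has index at most $jn^{j^2}$ in $\Sigma$. Let $N_2$ be the group of $n!$-th powers in $N_1$. It is normal in $\Gamma$, and $[N_1:N_2]\le(n!)^d$.

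On the component of degree $\gamma$ of any bimodule, let $s\in N_1$ act by left multiplication by $s$, followed by the inverse of right multiplication by $\gamma^{-1}s\gamma$. This is a projective representation of the abelian group $N_1$. Taking determinants shows that its commutators on $M_\gamma$ are scalars of order dividing $n!$. So the operators from $N_2$ commute on each $M_\gamma$. On the image of $M_\gamma\otimes M'_{\gamma'}$ in a tensor product of bimodules, $s$ acts as $s\otimes\gamma^{-1}s\gamma$ up to a scalar. Hence the operators from $N_2$ commute on all tensor powers of $M$, and therefore on all simple bimodules.

A simple bimodule is thus generated by a common eigenvector $x$ of these operators. It is spanned by the elements $sxs'$, where $s\in\Sigma$ and $s'$ runs through coset representatives of $N_2$ in $\Sigma$. The corresponding $H$-module has dimension at most $[\Sigma:N_2]\le jn^{j^2}(n!)^d$.
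\end{proof}

\section{Questions for further study}\label{sec:Q}

Semisimplicity is used in both parts of Lemma \ref{lem:basic}, on which all of the proofs depend. So the following part of \cite[Question 8.1]{CKWZ} remains open.

\begin{question}
Which non-semisimple finite dimensional Hopf algebras act inner faithfully on a regular algebra of dimension three?
\end{question}

The proof of Theorem \ref{thm:C} uses the geometry of the center.

\begin{question}
Without the PI hypothesis, are the dimensions of the simple $H$-modules bounded in terms of the Hilbert series of $R$?
\end{question}

For quadratic algebras of dimension three, only finitely many values of $\dim PH$ are not accounted for by twists of linear groups.

\begin{question}
Fix $n$, and let $R$ have Hilbert series $(1-t)^{-n}$. Is $\dim PH$ bounded among the actions for which $PH$ is not a Hopf subalgebra of a Drinfeld twist of a finite group algebra?
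\end{question}

\end{document}
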